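\documentclass{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\gf}{{\mathfrak f}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
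\newcommand{\End}{\operatorname{End}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[Twisted Selmer groups and minimal height]{Twisted Selmer groups and the minimal height in an isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 11G40, 11G50, 11R23}
\keywords{Abelian variety, Faltings height, finite flat group scheme, Selmer group, $\mu$-invariant, paramodular conjecture}

\begin{abstract}
Let $A$ be a semistable abelian variety of least Faltings height in its isogeny class over a totally imaginary field. Over a single cyclic extension, and for every prime $\ell$, we construct twists of $A$ of rank zero and unbounded dimension for which the $\ell$-parts of the Tate--Shafarevich group and of the Tamagawa numbers stay bounded. Nothing is assumed about $A[\ell]$. This is a horizontal form of Greenberg's $\mu=0$ conjecture, valid in every dimension. If the Birch and Swinnerton-Dyer formula holds, it follows that the N\'eron period of $A$ is the greatest common divisor of the twisted central values of its $L$-series.
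\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The paramodular conjecture of Brumer and Kramer \cite{BK} matches isogeny classes of abelian surfaces over $\Q$ with Siegel newforms of weight two. Many surfaces are now known to be modular \cite{BCGP1,BCGP2}, and the isogeny classes of conductor at most 1500 have been listed under standard conjectures \cite{BS}. The opposite direction remains mysterious. One does not know how to construct a surface from a form, nor even how the form records the size of the surface for which one should search.

For elliptic curves there is a precise expectation. Stevens \cite{St} conjectured that the periods of the newform on $X_1(N)$ form the N\'eron lattice of the curve of {\em least Faltings height} in the isogeny class. In higher dimension there is no modular parametrization, but the twisted central values of the $L$-series are still available. One may therefore ask whether their greatest common divisor is the period of the variety of least height. The Birch and Swinnerton-Dyer formula turns this into a question about Selmer groups: is every prime $\ell$ essentially absent from the Tate--Shafarevich group and Tamagawa numbers of some twist of that variety? We answer this question for all abelian varieties and all $\ell$, after a base change independent of $\ell$. The difficulty lies with reducible $A[\ell]$, which is the case studied in \cite{BK} and is common among surfaces of small conductor.

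\medskip

Throughout, $K$ is a totally imaginary number field and $A_{/K}$ is a semistable abelian variety of dimension $g$. Every abelian variety over a number field has this form after a finite extension. Write $h$ for the stable Faltings height.

\begin{Def}
We say that $A$ is {\em minimal} if $h(A)\le h(A')$ for all $A'$ isogenous to $A$ over $K$. Let $\Sigma$ be the set of primes $\ell$ such that some isogeny of $\ell$-power degree between two members of the class changes the height.
\end{Def}

By \cite{Fa1}, the isogeny class is finite, so it has a minimal member and $\Sigma$ is finite. {\bf From now on, $A$ is minimal.} By the isogeny formula \eqref{isog}, each member $A'$ of the class determines rational numbers $\mu_\ell(A')\ge 0$, which vanish outside $\Sigma$, such that
\begin{equation}\label{mudef}
h(A')-h(A)=\sum_\ell \mu_\ell(A')\log\ell .
\end{equation}

\begin{Def}\label{wide}
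A finite extension $L/K$ is {\em wide} if
\begin{enumerate}[i)]
\item $L$ is linearly disjoint from $K(A[\ell])$ over $K$ for every prime $\ell$, and
\item either $\Sigma$ is empty, or $[L\!:\!K]\ge g\,[K\!:\!\Q]$ and all primes of $K$ over $\Sigma$ split completely in $L$.
\end{enumerate}
\end{Def}

If $\Sigma$ is empty, then $K$ itself is wide. In general, let $d\ge g[K\!:\!\Q]$. Take two large primes $p_1,p_2$ that split completely in $\Q(\Mu_d,\ell^{1/d}\,|\,\ell\in\Sigma)$, and a Dirichlet character of order $d$ modulo each. Their product cuts out a cyclic field whose compositum with $K$ is wide. Condition (i) holds because $p_1$ and $p_2$ are totally ramified.

Let $\psi$ be a character of $G_L$ of finite order, with conductor $\gf_\psi$, and let $n_\psi=[\Q(\psi)\!:\!\Q]$. The twist $A_\psi=A_L\otimes\Z[\psi]$ is an abelian variety over $L$ of dimension $gn_\psi$, cf.\ \cite{MRS}. We say that $\psi$ is {\em $\ell$-admissible} if it is tamely ramified, is unramified over $\ell$ and at the bad primes of $A$, and $A_\psi[\ell]$ has no trivial constituent. The last condition ensures that no variety isogenous to $A_\psi$ has a rational point of order $\ell$. For an abelian variety $B_{/L}$ with Tamagawa numbers $c_v(B)$, put
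$$
b_\ell(B)=\ord_\ell\Bigl(\,|\Sel_{\ell^\infty}(B/L)|\cdot\prod_v c_v(B)\Bigr).
$$
When this is finite, $B(L)$ is finite and the Selmer group is $\Sha(B/L)[\ell^\infty]$.

\begin{theo}\label{main}
Let $A$ be minimal, $L$ wide and $\ell$ any prime. There are a prime $m\ne\ell$ and a constant $C$ such that, for every sufficiently large $n$, some $\ell$-admissible character $\psi$ of $G_L$ of order $m\ell^n$ satisfies $b_\ell(A_\psi)\le C$.
\end{theo}

Minimality cannot be dropped. In fact, the twisted Selmer groups measure its failure exactly.

\begin{theo}\label{mu}
Let $L$ be wide. For every $A'$ isogenous to $A$ over $K$ and every prime $\ell$,
$$
\mu_\ell(A')=\inf_\psi\ \frac{b_\ell(A'_\psi)}{[L\!:\!\Q]\,n_\psi},
$$
where $\psi$ runs over the $\ell$-admissible characters of $G_L$. In particular, $A'$ is minimal if and only if the infimum is zero for all $\ell$.
\end{theo}

These two theorems are unconditional. To return to $L$-series, put
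$$
\lambda(\psi)=\prod_{\psi'}\ (\Nm\gf_\psi)^{g/2}\,L(A/L,\psi',1),
\qquad
\Omega_A=|d_L|^{-g/2}\,e^{-[L:\Q]\,h(A)},
$$
where $\psi'$ runs over the Galois conjugates of $\psi$ and $d_L$ is the discriminant of $L$. The numbers $\lambda(\psi)$ depend only on the isogeny class. Call a real number $\Omega>0$ an {\em integral period} if $\lambda(\psi)/\Omega^{n_\psi}$ lies in $\Z_{(\ell)}$ for every prime $\ell$ and every $\ell$-admissible $\psi$.

\begin{cor}\label{period}
Assume the conjecture of Birch and Swinnerton-Dyer for the twists $A_\psi$ over the wide field $L$. Then $\Omega_A$ is an integral period. If $\Omega$ is any integral period, then some positive power of $\Omega_A/\Omega$ is an integer. In particular,
$$
[L\!:\!\Q]\,h(A)\le-\log\Omega-\tfrac g2\log|d_L| .
$$
\end{cor}

\begin{Rem}\hfill
\begin{enumerate}[i)]
\item For a semistable paramodular surface, we may take $K$ imaginary quadratic and $L$ abelian of degree 8 over $\Q$. If the surface corresponds to a newform $f$, the $\lambda(\psi)$ are products of twisted central values of the base change of $f$ to $L$. Corollary \ref{period} then recovers from $f$ the least height in the $K$-isogeny class.
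\item Suppose that $A'$ comes from $\Q$, has good reduction at an odd prime $\ell$ and has a rational point $P$ of order $\ell$. Then $\mu_\ell(A'/\langle P\rangle)=\mu_\ell(A')+\frac12$. So for every admissible twist of the quotient, $b_\ell$ is at least $[L\!:\!\Q]\,n_\psi/2$.
\item We prove neither direction of the paramodular conjecture, and we do not make Shafarevich's finiteness theorem effective. Corollary \ref{period} only reduces the bounding of heights, in any dimension, to the Birch and Swinnerton-Dyer formula and a bound for the denominators of twisted $L$-values. The finiteness of Tate--Shafarevich groups, recently reported in \cite{Ge}, is not used in our theorems.
\end{enumerate}
\end{Rem}

We compare our results with earlier ones. Greenberg \cite[Conj.\ 1.11]{Gr} conjectured that an elliptic curve over $\Q$, ordinary at $\ell$, is isogenous to one whose cyclotomic $\mu$-invariant vanishes. Schneider \cite{Sc} computed the variation of that invariant under isogeny. Theorem \ref{mu} is the analogue in which ramification at $\ell$ is replaced by tame ramification at varying primes. The corresponding ``horizontal'' $\ell$-adic $L$-functions of classical newforms are studied by Kriz and Nordentoft \cite{KN}.

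Lowering a Selmer group by twisting at primes chosen by Chebotarev's theorem is the method of Mazur and Rubin. In \cite{MR2} they apply it to simple abelian varieties, for $\ell$ in a set of positive density. Our use of a bounded number of primes that are $1$ modulo growing powers of $\ell$ comes from \cite{TW}. In Smith's work \cite{Sm} on twists of degree $\ell$, submodules of $A[\ell]$ and their Tamagawa ratios appear as the obstruction to small Selmer groups.

Our slopes are global versions of those of Fargues \cite{Far}. The model for Theorem \ref{main} is the theorem of Faltings \cite{Fa2} that a vector bundle on a curve is semistable exactly when its tensor product with some non-zero bundle has no cohomology. Line bundles do not suffice there. The extension $L/K$ plays the role of the bundle of higher rank.

\section{Overview of the paper}

For the rest of the paper, $L$ is a fixed wide extension of degree $2r$ over $\Q$, and $\ell$ is a fixed prime. Put $V=A[\ell]$ and $G=\Gal(K(V)/K)$. By Definition \ref{wide}(i), we also have $G=\Gal(L(V)/L)$. Let $\F$ be an algebraic closure of $\F_\ell$ and $R=\F[G]$. A {\em module} is a left $R$-module of finite dimension over $\F$.

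We take $\psi=\eta\chi$, with $\eta$ a fixed character of prime order $m$ and $\chi$ of order $\ell^n$. The twist by $\eta$ removes the cohomology in degrees 0 and 2 at the primes over $\ell$. As a result, the first cohomology of a module $W$ at those primes is naturally isomorphic to $W^{2r}$. For $W=V\otimes\F$ it has two subspaces of half its dimension: the local points $\Lambda$ and the global classes. We want to make them transversal.

The global classes are functorial in $W$. Hence they can only be moved among subspaces defined by matrices over $R$. In \S\ref{Slopes} we show that minimality of $A$ is a semistability condition on $\Lambda$. A theorem on spaces of matrices then gives a matrix over $R$ whose graph is transversal to $\Lambda$.

In \S\ref{Aux} we modify the local conditions at a bounded number of auxiliary primes, with one free parameter for each prime. We show that the global classes then become the graph of a {\em generic} matrix over $R$. In \S\ref{Bound} the parameters are realized as ratios of the variables in a power series ring. This gives an element of bounded order in the Fitting ideal of a dual Selmer module, and Theorem \ref{main} follows on specializing to one variable. Theorem \ref{mu} and Corollary \ref{period} are deduced in \S\ref{Periods}.

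\section{Preliminaries}

\subsection{Basics}
Let $M$ be a discrete $G_L$-module of finite dimension over $\F$ and $M^*=\Hom_\F(M,\F(1))$. A system of local conditions $\cL=(\cL_v)$, unramified at almost all $v$, defines a group $\Sel_\cL\subseteq H^1(L,M)$. The orthogonal conditions define $\Sel^*_\cL\subseteq H^1(L,M^*)$. We use two consequences of Poitou--Tate duality, cf.\ \cite[\S 2.3]{MR1}. Both extend at once from finite coefficient fields to $\F$.

\begin{lem}\label{PT}\hfill
\begin{enumerate}[{\rm i)}]
\item If $M$ and $M^*$ have no $G_L$-invariants, then
$$
\dim\Sel_\cL-\dim\Sel^*_\cL=\sum_{v\nmid\infty}\bigl(\dim\cL_v-\dim H^0(L_v,M)\bigr)-r\dim M .
$$
\item If $\cL\subseteq\cL'$, the image of $\Sel_{\cL'}$ in $\bigoplus_v\cL'_v/\cL_v$ is the annihilator of $\Sel^*_\cL$.
\end{enumerate}
\end{lem}

Let $E/\Q_\ell$ be finite, with ring of integers $\cO$. Let $\cN$ be a finite flat commutative group scheme over $\cO$, and $\omega_\cN$ the pullback of $\Omega^1_{\cN/\cO}$ along the zero section. By \cite{MRo} or \cite[III, \S 1]{Mi}, the flat cohomology group $H^1(\cO,\cN)$ injects into $H^1(E,\cN)$ and
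\begin{equation}\label{flat}
|H^1(\cO,\cN)|=|\cN(E)|\cdot|\omega_\cN| .
\end{equation}

\subsection{Heights and twists}
We write $h_L(B)$ for the Faltings height of the N\'eron model of $B_{/L}$, with metric $\|\omega\|^2=\int|\omega\wedge\overline{\omega}|$. It equals $h(B)$ when $B$ is semistable. Let $\cA$ be the connected N\'eron model of $A$. If $N$ is a finite subgroup of $A$ defined over $K$, with closure $\cN$ in $\cA$, then \cite[Lemma 5]{Fa1} gives
\begin{equation}\label{isog}
h(A/N)-h(A)=\tfrac12\log|N|-\frac{\log|\omega_\cN|}{[K\!:\!\Q]} .
\end{equation}
The right side is additive over the primary parts of $N$, whence \eqref{mudef}.

Since $L$ is totally imaginary, the Birch and Swinnerton-Dyer formula for $B_{/L}$ of rank zero reads
\begin{equation}\label{BSD}
L(B,1)=\frac{|\Sha(B/L)|\prod_vc_v(B)}{|B(L)|\,|\widehat{B}(L)|}\ |d_L|^{-\frac12\dim B}\,e^{-[L:\Q]\,h_L(B)} .
\end{equation}

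\begin{lem}\label{twist}
If $\psi$ is $\ell$-admissible and $A'$ is isogenous to $A$ over $K$, then
\begin{enumerate}[{\rm i)}]
\item $[L\!:\!\Q]\,h_L(A'_\psi)=n_\psi\bigl([L\!:\!\Q]\,h(A')+\frac g2\log\Nm\gf_\psi\bigr)$;
\item $b_\ell(A'_\psi)=b_\ell(A_\psi)+[L\!:\!\Q]\,n_\psi\,\mu_\ell(A')$.
\end{enumerate}
\end{lem}

\begin{proof}
The stable height of $A'_\psi$ is $n_\psi h(A')$, and $A'_\psi$ is semistable wherever $\psi$ is unramified. Suppose that $\psi$ has ramification index $e>1$ at $v$. Then $A'_\psi$ acquires good reduction over a tame extension. By \cite{Ed}, the Lie algebra of its N\'eron model consists of the inertia invariants in the Lie algebra of the good model. The eigenvalues of a generator of inertia on $\Z[\psi]$ are the primitive $e$-th roots of unity, with equal multiplicities. Thus the elementary divisors of the base change map on Lie algebras have valuations $j/e$, with $j$ equally distributed over the integers in $(0,e)$ prime to $e$. Their sum is $gn_\psi/2$, which proves (i).

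Tate proved that the right side of \eqref{BSD} is invariant under isogeny \cite[I, Thm.\ 7.3 and Rem.\ 7.4]{Mi}. For an isogeny of $\ell$-power degree, the proof involves only $\ell$-primary groups and needs only their finiteness. An isogeny of degree prime to $\ell$ does not change $b_\ell$. Since there is no rational $\ell$-torsion, (ii) follows from (i) and \eqref{mudef} when $b_\ell(A_\psi)$ is finite. Otherwise both sides are infinite.
\end{proof}

\subsection{Spaces of matrices}
Let $U$ and $U'$ be $\F$-vector spaces of the same dimension $u$, and $\cB$ a subspace of $\Hom(U,U')$. A subspace $U_0$ of $U$ is {\em shrunk} if $\dim\cB(U_0)<\dim U_0$, where $\cB(U_0)$ is the span of the images of $U_0$. If there is one, $\cB$ contains no isomorphism. The converse fails, as the alternating $3\times 3$ matrices show, but there are two substitutes.

\begin{theo}\label{matrix}
Suppose that $\cB$ has no shrunk subspace.
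\begin{enumerate}[{\rm i)}]
\item If $\cB$ is spanned by maps of rank one, it contains an isomorphism.
\item For every $d\ge u$, the space $\cB\otimes M_d(\F)$ contains an isomorphism $U^d\to U'^{\,d}$.
\end{enumerate}
\end{theo}

Part (i) is due to Lov\'asz \cite{Lo} and rests on matroid intersection. For (ii), the Hilbert--Mumford criterion \cite{Ki} shows that a basis of $\cB$ lies outside the null cone of $\mathrm{SL}(U)\times\mathrm{SL}(U')$. The assertion is then the theorem of Derksen and Makam \cite[Thm.\ 1.8]{DM}, which holds in every characteristic.

\section{Slopes}\label{Slopes}

\subsection{A preliminary twist}

\begin{Not}\label{eta}
Fix an odd prime $m$ that divides neither $\ell(\ell-1)|G|$ nor the order of Frobenius on the component group of $A$ at any prime of $L$ over $\ell$. Let $S$ be the set of primes of $L$ that divide $\ell m$ or are bad for $A$. By Grunwald's theorem, there is a character $\eta$ of $G_L$ of order $m$ which is unramified on $S$ and takes the value $\zeta_m$ on the Frobenius of every prime in $S$.

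In \S\ref{Slopes} and \S\ref{Aux}, fix a ring homomorphism $\Z[\zeta_m]\to\F$ and let $\zeta$ be the image of $\zeta_m$. We regard $\eta$ as $\F$-valued and write $W_\eta=W\otimes\eta$ for a module $W$.
\end{Not}

\begin{lem}\label{vanish}
If $\eta$ is not trivial on the decomposition group at $v$, then $H^i(L_v,W_\eta)=0$ for $i=0,2$. Moreover, $H^1(L_v,W_\eta)$ is zero if $v\nmid\ell$, and has dimension $[L_v\!:\!\Q_\ell]\dim W$ if $v\,|\,\ell$.
\end{lem}

\begin{proof}
If $\eta(\sigma)\ne1$, then $\sigma^{(\ell-1)|G|}$ acts on $W_\eta$ and on $W_\eta^*$ by scalars different from 1. Now use local duality and the local Euler characteristic formula.
\end{proof}

Let $F$ be $K$ or $L$. For each prime $v$ of $F$ over $\ell$, let $\eta$ also denote the unramified character of $G_{F_v}$ sending Frobenius to $\zeta$. Lemma \ref{vanish} applies equally to $K_v$. Put
$$
H_F(W)=\bigoplus_{v|\ell}H^1(F_v,W_\eta).
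$$

\begin{lem}\label{free}
There is an isomorphism $H_F(W)\simeq W^{[F:\Q]}$, natural in the module $W$.
\end{lem}

\begin{proof}
The functor $H_F$ is exact by Lemma \ref{vanish}. So $H_F(W)=P\otimes_RW$ for the projective right $R$-module $P=H_F(R)$. The multiplicities of the indecomposable summands of $P$ are the dimensions of $P\otimes_RW$ for $W$ simple. These equal $[F\!:\!\Q]\dim W$, so $P$ is free of rank $[F\!:\!\Q]$.
\end{proof}

\subsection{Introducing slopes}
For $v\,|\,\ell$, let $\cV_v$ be the finite part of the quasi-finite flat group scheme $\cA[\ell]$ over $\cO_v$, and $V_v\subseteq V$ its generic fiber. Thus $\omega_{\cV_v}\simeq(\cO_v/\ell)^g$. Let $k$ be a finite subfield of $\F$ containing $\zeta$. Since $\eta$ is unramified, any finite flat $k$-module scheme $\cN$ over $\cO_v$ has a twist $\cN_\eta$, and $|\omega_{\cN_\eta}|=|\omega_\cN|$. Define
$$
\Lambda_v=H^1(\cO_v,(\cV_v\otimes k)_\eta),\qquad\Lambda_F=\bigoplus_{v|\ell}\Lambda_v\otimes_k\F\ \subseteq\ H_F(V\otimes\F).
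$$
The space $\Lambda_F$ does not depend on $k$, and has dimension $g[F\!:\!\Q]$ by \eqref{flat}.

\begin{lem}\label{Kummer}
For $v\,|\,\ell$ in $L$, the Kummer image of $A_\eta(L_v)$ in $H^1(L_v,A_\eta[\ell])$ is the direct sum of the spaces $\Lambda_v$, as $k$ runs over the residue fields of $\Z[\zeta_m]$ above $\ell$.
\end{lem}

\begin{proof}
The group scheme $\cV_v\otimes\Z[\eta]$ lies in $\cA\otimes\Z[\eta]$. The latter is smooth with connected fibers, so it has no $H^1$ over $\cO_v$ by Lang's theorem. Hence the direct sum lies in the Kummer image. Since $A_\eta(L_v)[\ell]=0$, both groups have order $\ell^{\,g(m-1)[L_v:\Q_\ell]}$.
\end{proof}

\begin{Def}
The {\em excess} of a submodule $N$ of $V\otimes\F$ is
$$
e_F(N)=\dim\bigl(\Lambda_F\cap H_F(N)\bigr)-\tfrac12[F\!:\!\Q]\dim N .
$$
\end{Def}

\begin{prop}\label{excess}
Every submodule $N$ of $V\otimes\F$ has $e_F(N)\le0$. If $\ell$ is not in $\Sigma$, equality holds for every $N$ defined over $\F_\ell$.
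\end{prop}

\begin{proof}
Choose $k$ so that $N$ descends to a submodule of $V\otimes k$, again denoted $N$. Let $\cN_v$ be the closure of $N\cap(V_v\otimes k)$ in $\cV_v\otimes k$. We claim that
$$
\Lambda_v\cap H^1(F_v,N_\eta)=H^1(\cO_v,\cN_{v,\eta}).
$$
The right side clearly lies in the left. By Lemma \ref{vanish}, whose proof applies to all $G_{F_v}$-subquotients of $V\otimes k$, the functor $H^1(F_v,(\,\cdot\,)_\eta)$ is exact on such subquotients. So a class on the left comes from the generic fiber of $\cN_{v,\eta}$. Its image in the flat cohomology of $((\cV_v\otimes k)/\cN_v)_\eta$ is therefore generically trivial, and hence trivial. This proves the claim. By \eqref{flat}, we obtain
\begin{equation}\label{degree}
e_F(N)=\sum_{v|\ell}\frac{\log|\omega_{\cN_v}|}{\log|k|}-\tfrac12[F\!:\!\Q]\dim N .
\end{equation}

Suppose first that $N=N_0\otimes\F$, with $N_0$ a $G$-submodule of $V$. Then $N_0$ is defined over $K$, and comparison with \eqref{isog} gives
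\begin{equation}\label{rational}
e_F(N)\log\ell=[F\!:\!\Q]\,\bigl(h(A)-h(A/N_0)\bigr).
\end{equation}
This is at most zero by minimality, and is zero if $\ell\notin\Sigma$.

For general $N$, note that the right side of \eqref{degree} no longer involves $\eta$. Since $\Gal(k/\F_\ell)$ acts on $\cV_v\otimes k$ by automorphisms of group schemes, $e_F$ is invariant under $\Gal(\F/\F_\ell)$. Exactness of $H_F$ and the definition of $e_F$ give
$$
e_F(N+N')+e_F(N\cap N')\ge e_F(N)+e_F(N').
$$
Hence the submodules of maximal excess are closed under sums, and there is a largest one. It is Galois invariant, and so is defined over $\F_\ell$. By \eqref{rational}, the maximal excess is at most zero.
\end{proof}

\subsection{Transversal matrices}
Fix a natural isomorphism $H_L(W)\simeq W^r\oplus W^r$ and write $\Lambda=\Lambda_L$. Call $\Phi$ in $M_r(R)$ {\em transversal} if its graph
$$
\{(y,\Phi y)\ |\ y\in(V\otimes\F)^r\}
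$$
meets $\Lambda$ only in 0. This is a Zariski open condition on $\Phi$.

\begin{prop}\label{transversal}
Transversal matrices exist.
\end{prop}

\begin{proof}
It suffices to find an $r\times2r$ matrix $\Psi=(\Psi_1,\Psi_2)$ over $R$ that is injective on $\Lambda$. Indeed, this is an open condition, so we may assume $\Psi_2$ invertible and take $\Phi=-\Psi_2^{-1}\Psi_1$. The existence of $\Psi$ does not depend on the isomorphism in Lemma \ref{free}, since two such isomorphisms differ by an element of $\mathrm{GL}_{2r}(R)$.

Suppose that $\ell$ is in $\Sigma$, and write $d=[L\!:\!K]$ and $2r_0=[K\!:\!\Q]$. Let $\cB$ be the space of maps $\Lambda_K\to(V\otimes\F)^{r_0}$ given by $r_0\times2r_0$ matrices over $R$. Source and target have dimension $g[K\!:\!\Q]\le d$. If $U_0$ is a subspace of $\Lambda_K$, then $\cB(U_0)=N^{r_0}$, where $N$ is the submodule generated by the coordinates of the elements of $U_0$. By Proposition \ref{excess},
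$$
\dim U_0\le\dim(\Lambda_K\cap N^{2r_0})\le r_0\dim N .
$$
So there is no shrunk subspace. By Theorem \ref{matrix}(ii), some $r\times2r$ matrix over $R$ is injective on $\Lambda_K^d$.

Each prime $v$ of $K$ over $\ell$ has $d$ extensions $w$ to $L$, with $L_w=K_v$. Since $G_L$ maps onto $G$, we may choose places of $\overline{K}$ over them that all induce the same homomorphism $G_{K_v}\to G$. The character $\eta$ is also the same at every $w$. Thus $H_L=H_K^d$ as functors, with $\Lambda=\Lambda_K^d$, and we have found $\Psi$.

Suppose that $\ell$ is not in $\Sigma$. Extend scalars in a composition series of the $\F_\ell[G]$-module $V$, to obtain a filtration $(N_i)$ of $V\otimes\F$ with quotients $W_i=N_i/N_{i-1}$. Let $U_i\subseteq W_i^{2r}$ be the image of $\Lambda\cap N_i^{2r}$. Since every $N_i$ has excess zero, $\dim U_i=r\dim W_i$. For a submodule $N$ between $N_{i-1}$ and $N_i$, we have
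$$
\dim\bigl(U_i\cap(N/N_{i-1})^{2r}\bigr)=r\dim(N/N_{i-1})+e_L(N)\le r\dim(N/N_{i-1}).
$$
As before, the space of maps $U_i\to W_i^r$ given by matrices over $R$ has no shrunk subspace.

Now $W_i$ is a direct sum of pairwise non-isomorphic simple modules, because it comes from a simple module over a finite field. So $R$ acts on it through a product of full matrix algebras, which is spanned by maps of rank one. By Theorem \ref{matrix}(i), the matrices $\Psi$ that are injective on $U_i$ form a non-empty open set. Any $\Psi$ in the intersection of these open sets is injective on $\Lambda$.
\end{proof}

\section{Auxiliary primes}\label{Aux}

\subsection{Introducing auxiliary primes}
Fix $n\ge1$. From now on, {\em bounded} means bounded independently of $n$. Put $L_n=L(V,\eta,\Mu_{\ell^{n+1}})$. A prime $q\notin S$ of $L$ is {\em auxiliary} if it splits completely in $L_n$. At a place over such a $q$, choose a Frobenius $\varphi_q$ and a generator $\sigma_q$ of tame inertia. Then $c\mapsto(c(\varphi_q),c(\sigma_q))$ identifies $H^1(L_q,W_\eta)$ with $W^2$. If $c^*$ in $H^1(L_q,W_\eta^*)$ is unramified, its local pairing with $c$ is
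\begin{equation}\label{pairing}
u_q\,\langle c(\sigma_q),c^*(\varphi_q)\rangle ,
\end{equation}
where we fix a basis of $\F(1)$ and $u_q\ne0$ is a constant.

\begin{Def}
Let $Q$ be a finite set of auxiliary primes and $t\in\F^Q$. Let $Z_{Q,t}(W)$ consist of the classes $c$ in $H^1(L,W_\eta)$ that are unramified outside $Q$ and $\ell$, and satisfy
$$
c(\sigma_q)=t_q\,c(\varphi_q)\quad\text{for all }q\in Q .
$$
Write $(y(c),y'(c))\in W^r\oplus W^r$ for the image of a global class $c$ in $H_L(W)$. Let $Z^*_{Q,t}(W)$ consist of the classes $c^*$ in $H^1(L,W_\eta^*)$ that satisfy the orthogonal conditions at all primes not over $\ell$. Local duality at $\ell$ attaches to $c^*$ a linear form on $H_L(W)$. Let $y^*(c^*)$ be its restriction to $0\oplus W^r$.
\end{Def}

No condition is imposed over $\ell$. At other primes where $\eta$ is locally non-trivial, including the bad primes, the local cohomology vanishes by Lemma \ref{vanish}. Setting $t_q=0$ has the same effect as omitting $q$ from $Q$. The groups $\ker y\subseteq Z_{Q,t}(W)$ and $\ker y^*\subseteq Z^*_{Q,t}(W)$ are dual Selmer groups. The conditions over $\ell$ have total dimension $r\dim W$, and that at $q$ has dimension $\dim W$. So Lemma \ref{PT}(i) gives
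\begin{equation}\label{balance}
\dim\ker y=\dim\ker y^* .
\end{equation}

\begin{lem}\label{Cheb}
Suppose that $c\in H^1(L,W_\eta)$ does not come from any proper submodule of $W$, and that $c^*\in H^1(L,W_\eta^*)$ is not zero. Then $\langle c(\varphi_q),c^*(\varphi_q)\rangle\ne0$ for infinitely many auxiliary primes $q$.
\end{lem}

\begin{proof}
By the choice of $m$, the group $\Gal(L_n/L)$ has a central element $\gamma$ that acts by $\zeta$ on the twist of every module and by $\zeta^{-1}$ on its dual. Hence $\Gal(L_n/L)$ has no cohomology with values in these, and restriction to $L_n$ is injective on $H^1$.

The restrictions of $c$ and $c^*$ are equivariant homomorphisms on $G_{L_n}$. The values of $c$ span a submodule $N$, and the image of $c$ in $H^1(L,(W/N)_\eta)$ restricts to zero. Thus $N=W$. By Chebotarev's theorem, it is enough to find $\tau$ in $G_{L_n}$ with $\langle c(\tau),c^*(\tau)\rangle\ne0$. If there is none, then for all $\tau$ and $\tau'$,
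$$
\langle c(\tau),c^*(\tau')\rangle+\langle c(\tau'),c^*(\tau)\rangle=0 .
$$
Conjugating $\tau$ by a lift of $\gamma$ multiplies the first term by $\zeta$ and the second by $\zeta^{-1}$. Since $\zeta^2\ne1$, both terms vanish. But the $c(\tau)$ span $W$, so $c^*=0$, a contradiction.
\end{proof}

\begin{Def}
The pair $(Q,t)$ is {\em regular} if $y$ is injective on $Z_{Q,t}(W)$ for every module $W$.
\end{Def}

\begin{lem}\label{regular}
There is a regular pair $(Q,t)$ with $|Q|$ bounded. The set $Q$ may be chosen to avoid any given finite set.
\end{lem}

\begin{proof}
First fix a simple module $W$, and suppose that $y$ has a non-zero kernel on $Z_{Q,t}(W)$. By \eqref{balance}, there are non-zero classes $c$ in $\ker y$ and $c^*$ in $\ker y^*$. Choose $q\notin Q$ as in Lemma \ref{Cheb}. Let $Y$ be the space obtained from $\ker y$ by dropping the condition at $q$. Let $f,s\!:Y\to W$ be evaluation at $\varphi_q$ and $\sigma_q$, so that $\ker s=\ker y$.

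By global reciprocity and \eqref{pairing}, $s(Y)$ is orthogonal to $c^*(\varphi_q)$. Thus $s(c)=0$ and $f(c)\notin s(Y)$. Choose $c_1,\dots,c_j$ in $Y$ whose images under $s$ form a basis of $s(Y)$. The vectors $f(c)$ and $(s-xf)(c_i)$ are independent for $x=0$, and so for all but finitely many $x$. For such an $x\ne0$, the map $s-xf$ has larger rank than $s$. Hence adjoining $q$, with $t_q=x$, lowers the dimension of $\ker y$.

Starting from the empty set, we reach a pair for which $y$ is injective after at most $\dim Z_\emptyset(W)$ steps. This dimension is finite and does not depend on $n$. Do this for each simple module, using disjoint sets of primes, and let $Q$ be their union. For each simple $W$, injectivity of $y$ is an open condition on $t\in\F^Q$. It is non-empty, since the coordinates belonging to the other simple modules may be set to zero. Choose $t$ satisfying all these conditions.

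Finally, let $W'\subseteq W$ be modules. A class for $W'$ satisfies the local conditions defining $\ker y$ if its image for $W$ does. So injectivity for $W'$ and $W/W'$ implies injectivity for $W$, and $(Q,t)$ is regular.
\end{proof}

\subsection{Moving the global classes}

\begin{prop}\label{move}
There is a pair $(Q,t)$, with $|Q|$ bounded, such that no non-zero class in $Z_{Q,t}(V\otimes\F)$ maps into $\Lambda$. The set $Q$ may be chosen to avoid any given finite set.
\end{prop}

\begin{proof}
Begin with a regular pair $(Q,t)$, and let $Q'$ be a finite set of further auxiliary primes. Let $Z'(W)$ be obtained from $Z_{Q,t}(W)$ by dropping the conditions at $Q'$. For $c$ in $Z'(W)$, put
$$
s(c)=(c(\sigma_q))_{q\in Q'}\quad\text{and}\quad f(c)=(c(\varphi_q))_{q\in Q'} .
$$
By regularity and \eqref{balance}, both $\ker y$ and $\ker y^*$ vanish. So Lemma \ref{PT}(ii) shows that
$$
(y,s)\!:\,Z'(W)\to W^r\oplus W^{Q'}
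$$
is an isomorphism, natural in $W$. Applied to $W_\eta^*$, the same lemma shows that $y^*$ maps $Z^*_{Q,t}(W)$ isomorphically onto the dual of $W^r$.

The natural endomorphisms of the functor sending a module to its underlying vector space are the elements of $R$. Hence there are matrices $\Phi$, $X$, $Y$ and $J$ over $R$, independent of $W$, such that
\begin{equation}\label{block}
y'=\Phi y+Xs\quad\text{and}\quad f=Yy+Js\quad\text{on }Z'(W).
\end{equation}
The column $X_q$ of $X$ and the row $Y_q$ of $Y$ depend only on $q$ and $(Q,t)$, and not on the other primes in $Q'$.

We claim that the products $X_qY_q$, as $q$ runs over the auxiliary primes outside any finite set containing $Q$, span $M_r(R)$ over $\F$. To see this, take $W=R^r$ and let $e\in W^r$ be its standard basis. Then $M\mapsto Me$ is an isomorphism of $M_r(R)$ onto $W^r$. So any non-zero linear form $\alpha$ on $M_r(R)$ has the shape
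$$
\alpha(M)=y^*(c^*)(Me)
$$
for a non-zero class $c^*$ in $Z^*_{Q,t}(W)$. Let $c$ be the class in $Z_{Q,t}(W)$ with $y(c)=e$. It does not come from a proper submodule, because the coordinates of $e$ generate $W$. Choose $q$ by Lemma \ref{Cheb} and take $Q'=\{q\}$.

By \eqref{block}, we have $c(\varphi_q)=Y_qe$. Let $z$ be the class in $Z'(W)$ with $y(z)=0$ and $z(\sigma_q)=c(\varphi_q)$. Then $y'(z)=X_qY_qe$. The local pairings of $z$ with $c^*$ vanish outside $q$ and $\ell$, so global reciprocity gives
$$
\alpha(X_qY_q)=-u_q\,\langle c(\varphi_q),c^*(\varphi_q)\rangle\ne0 .
$$
This proves the claim.

Now choose $Q'$, with $|Q'|\le r^2|G|$, so that the $X_qY_q$ for $q$ in $Q'$ span $M_r(R)$. Regard $t'\in\F^{Q'}$ as a diagonal matrix, and impose the conditions $s=t'f$ on $Z'(W)$. If $1-t'J$ is invertible, \eqref{block} shows that $Z_{Q\cup Q',(t,t')}(W)$ maps isomorphically onto the graph of
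$$
\Phi(t')=\Phi+X(1-t'J)^{-1}t'\,Y .
$$
The partial derivatives of $\Phi(t')$ at $t'=0$ are the $X_qY_q$. So $t'\mapsto\Phi(t')$ is smooth at 0, and its image is Zariski dense in $M_r(R)$. By Proposition \ref{transversal}, some $\Phi(t')$ is transversal. The pair $(Q\cup Q',(t,t'))$ has the required property.
\end{proof}

\section{Bounding the Selmer group}\label{Bound}

\subsection{Characters and power series}
Let $P$ be the set of primes of $L$ outside $S$ at which $\eta$ is locally non-trivial. By Lemma \ref{vanish}, ramification at these primes costs nothing.

\begin{lem}\label{GW}
Let $Q$ be a finite set of auxiliary primes. Any family of local characters $\chi_{(q)}\!:G_{L_q}\to\Z/\ell^n\Z$, for $q$ in $Q$, comes from a character $G_L\to\Z/\ell^n\Z$ that is locally trivial on $S$ and unramified outside $Q\cup P$.
\end{lem}

\begin{proof}
Let $D$ be the finite group of classes in $L^\times/L^{\times\ell^n}$ whose valuations outside $S\cup Q$ are divisible by $\ell^n$. Suppose that $a$ in $D$ is not an $\ell^n$-th power in $L(\Mu_{\ell^n})$. The Galois extension $L(\Mu_{\ell^n},a^{1/\ell^n})$ of $L$ has degree prime to $m$, so it is linearly disjoint from $L(\eta)$. By Chebotarev's theorem, there is a prime in $P$ at which $a$ is not an $\ell^n$-th power. Let $P_0$ consist of one such prime for each such $a$.

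By class field theory, the required character exists, unramified outside $Q\cup P_0$, provided that $\sum_{q}\chi_{(q)}(a)=0$ for all $a$ in $D$ that are locally trivial on $P_0$. Such an $a$ is an $\ell^n$-th power in $L(\Mu_{\ell^n})$, and hence in every $L_q$ with $q$ in $Q$.
\end{proof}

For $\theta$ in $k[[T_0,\dots,T_j]]$ and $a$ in $\Z_\ell^j$, put
$$
\theta_a=\theta\bigl(T,(1+T)^{a_1}-1,\dots,(1+T)^{a_j}-1\bigr)\in k[[T]] .
$$

\begin{lem}\label{special}
Given a finite field $k$ of characteristic $\ell$ and integers $j$ and $d$, there is a constant $C$ with the following property. If $\theta$ has a non-zero term of total degree at most $d$, then $\ord_T\theta_a\le C$ for some $a$.
\end{lem}

\begin{proof}
The elements $(1+T)^x-1$, for $x$ in $\Z_\ell$, form an infinite subset of $Tk[[T]]$. By Weierstrass preparation, a non-zero power series in one variable over $k[[T]]$ has finitely many zeros in $Tk[[T]]$. Induction on $j$ shows that if $\theta\ne0$, then some $\theta_a$ is non-zero. The series with a non-zero term of degree at most $d$ form a compact set. It is covered by the open sets $\{\theta\,|\,\ord_T\theta_a\le i\}$, and so by finitely many of them.
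\end{proof}

\subsection{Proof of Theorem \ref{main}}
For each prime $\gl$ of $\Z[\zeta_m]$ over $\ell$, identify the residue field with $k=\F_\ell(\zeta)$ and apply Proposition \ref{move}, using disjoint sets of primes. Let $Q$ be the union of these sets, enlarged by one auxiliary prime if it is empty. Then $|Q|$ is bounded.

By Lemma \ref{GW}, there are characters $\chi_i\!:G_L\to\Z/\ell^n\Z$, for $i\in\{0\}\cup Q$, which are locally trivial on $S$, unramified outside $Q\cup P$, and satisfy
$$
\chi_0(\varphi_q)=1,\qquad\chi_0(\sigma_q)=0,\qquad
\chi_{q'}(\varphi_q)=0,\qquad\chi_{q'}(\sigma_q)=\delta_{qq'}
$$
for all $q,q'$ in $Q$. Let $\cP=k[[T_i\,|\,i\in\{0\}\cup Q]]$, with maximal ideal $\gm$, and let $\cP_n$ be its quotient by the $T_i^{\ell^n}$. We let $\sigma\in G_L$ act on any finite $\cP_n$-module $I$ as multiplication by $\prod_i(1+T_i)^{\chi_i(\sigma)}$.

Fix $\gl$ and write $M=(V\otimes k)_\eta$. Let $E(I)$ consist of the classes in $H^1(L,M\otimes_kI)$ that are unramified outside $Q$ and $\ell$, and lie in $\Lambda_v\otimes_kI$ for all $v\,|\,\ell$. The last condition makes sense because $G_{L_v}$ acts trivially on $I$. At the remaining primes of $S\cup P$, the local cohomology vanishes by Lemma \ref{vanish} and d\'evissage.

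We have $H^0(L,M\otimes I)=0$. Moreover, for $I'\subseteq I$, the local conditions for $I'$ are the inverse images of those for $I$. So $E$ is a left exact $\cP_n$-linear functor with finite values. It is therefore representable:
$$
E(I)=\Hom_{\cP_n}(X,I),
$$
where $X$ is the $k$-dual of $E(\Hom_k(\cP_n,k))$. The quotient $X/\gm X$ is dual to $E(k)$. Its dimension $d$ is bounded, since each prime of $Q$ contributes at most $2g$.

\begin{lem}\label{Fitting}
The Fitting ideal of $X$ over $\cP$ contains a series with a non-zero term of degree $d$.
\end{lem}

\begin{proof}
Let $c$ be a cocycle with values in $M\otimes X$ representing the universal class in $E(X)$. Its restriction to the decomposition group at $q\in Q$ factors through the tame quotient, where $\varphi_q\sigma_q=\sigma_q^{\Nm q}\varphi_q$. Here $\varphi_q$ acts by $1+T_0$ and $\sigma_q$ acts by $1+T_q$. Since $\Nm q\equiv1\bmod{\ell^{n+1}}$, we have $c(\sigma_q^{\Nm q})=c(\sigma_q)$, and the cocycle identity gives
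\begin{equation}\label{relation}
T_0\,c(\sigma_q)-T_q\,c(\varphi_q)=0\quad\text{in }M\otimes X .
\end{equation}

Choose a basis of $M$ and $d$ generators of $X$. Then \eqref{relation} gives $2g|Q|$ relations among these generators, with coefficients in $\gm$. The matrix of their linear terms is that of the map
$$
z\mapsto\bigl(T_0\,z(\sigma_q)-T_q\,z(\varphi_q)\bigr)_{q\in Q}
$$
on $E(k)$. Put $T_0=1$. Put $T_q=t_q$ for the primes $q$ chosen for $\gl$ in Proposition \ref{move}, and $T_q=0$ for the others. The resulting map is injective on $E(k)\otimes\F$. So some $d\times d$ minor of the matrix of linear terms is a non-zero form of degree $d$. It is the leading form of the corresponding minor of the matrix of relations.
\end{proof}

Let $\theta$ be the product, over all $\gl$, of the series given by this lemma. Its order and its number of variables are bounded. By Lemma \ref{special}, there are a constant $C_1$, independent of $n$, and an $a$ in $\Z_\ell^Q$ with $\ord_T\theta_a\le C_1$. Define
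$$
\chi=\chi_0+\sum_{q\in Q}a_q\chi_q,\qquad
\psi(\sigma)=\eta(\sigma)\,\zeta_{\ell^n}^{\chi(\sigma)},\qquad B=A_\psi .
$$
Since $\chi(\varphi_q)=1$, the character $\psi$ has order $m\ell^n$. It is unramified on $S$, which contains the primes over $\ell m$, and so it is tame. Let $\pi=\zeta_{\ell^n}-1$ and $e=\ell^{n-1}(\ell-1)$. Then
$$
B[\ell]=\bigoplus_\gl M\otimes_kI,\qquad I=k[T]/(T^e),
$$
where $T$ corresponds to $\pi$ and $\cP$ acts on $I$ through the substitution defined by $a$. In particular, $B[\ell]$ has no trivial constituent, so $\psi$ is $\ell$-admissible.

The variety $B$ has good reduction outside $S\cup P\cup Q$, and is isomorphic to $A_\eta^e$ over $L_v$ for $v\,|\,\ell$. So Lemma \ref{Kummer} shows that $\Sel_\ell(B/L)$ lies in the sum of the groups $E(I)$. The dimension of $E(I)$ is at most the length of $X\otimes_\cP k[[T]]$. That length is at most the order of any element of the Fitting ideal of this module. Summing over $\gl$, we get
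$$
\dim_{\F_\ell}\Sel_\ell(B/L)\le C_2:=[k\!:\!\F_\ell]\,C_1 .
$$

Assume that $n$ is so large that $e>C_2+1$. Since $B(L)[\ell]=0$, the group $\Sel_\ell(B/L)$ is the $\ell$-torsion in $\Sel_{\ell^\infty}(B/L)$. It is killed by $\pi^{C_2}$. If $\Sel_{\ell^\infty}(B/L)$ were not killed by $\pi^{C_2}$, it would contain an element killed by $\pi^{C_2+1}$ but not by $\pi^{C_2}$. That element would be killed by $\ell$, a contradiction. Hence the two Selmer groups coincide, and
$$
\ord_\ell|\Sel_{\ell^\infty}(B/L)|\le C_2 .
$$

It remains to bound the Tamagawa numbers. For $v\nmid\ell$, the $\ell$-part of $c_v(B)$ divides $|B(L_v)[\ell^\infty]|$. There are three cases.
\begin{enumerate}[i)]
\item If $v$ is in $S\cup P$ and $v\nmid\ell$, then $B(L_v)[\ell]=0$ by Lemma \ref{vanish}.
\item If $v=q$ is in $Q$, then $\varphi_q$ acts on $B[\pi^2]\subseteq B[\ell]$ as $1+\pi$. Hence $B(L_q)[\ell^\infty]$ lies in $B[\pi]$, which has order $\ell^{2g(m-1)}$.
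\item If $v\,|\,\ell$, the component group of $B$ is that of $A$ tensored with $\Z[\psi]$. By the choice of $m$, a power of Frobenius acts on it as a primitive $m$-th root of unity. So $c_v(B)$ is prime to $\ell$.
\end{enumerate}
Therefore $b_\ell(B)\le C_2+2g(m-1)|Q|$, which is bounded. \qed

\section{Periods}\label{Periods}

\begin{proof}[Proof of Theorem \ref{mu}]
For every $\ell$-admissible $\psi$, Lemma \ref{twist}(ii) gives
$$
\frac{b_\ell(A'_\psi)}{[L\!:\!\Q]\,n_\psi}=\mu_\ell(A')+\frac{b_\ell(A_\psi)}{[L\!:\!\Q]\,n_\psi}.
$$
The last term is non-negative. It tends to zero along the characters of Theorem \ref{main}, for which $n_\psi=(m-1)(\ell-1)\ell^{n-1}$. The final assertion follows from \eqref{mudef}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{period}]
Let $\psi$ be $\ell$-admissible and $B=A_\psi$. Then $L(B,s)$ is the product of the $L(A/L,\psi',s)$. If $B(L)$ is infinite, the conjecture gives $\lambda(\psi)=0$. Otherwise, \eqref{BSD} and Lemma \ref{twist}(i) give
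$$
\frac{\lambda(\psi)}{\Omega_A^{\,n_\psi}}=\frac{|\Sha(B/L)|\prod_vc_v(B)}{|B(L)|\,|\widehat{B}(L)|}.
$$
This is a rational number whose $\ell$-adic valuation is $b_\ell(B)\ge0$. Thus $\Omega_A$ is an integral period.

Let $\Omega$ be any integral period and put $\kappa=\Omega_A/\Omega$. For the characters of Theorem \ref{main}, we have $\lambda(\psi)\ne0$. So $\kappa^{n_\psi}$ is rational, and $\ord_\ell\kappa$ is a well-defined rational number satisfying
$$
n_\psi\ord_\ell\kappa+C\ge0 .
$$
Letting $n$ tend to infinity gives $\ord_\ell\kappa\ge0$. The field $L$ is the same for all primes, so this holds for every $\ell$. Hence a positive power of $\kappa$ is a positive integer. In particular $\Omega\le\Omega_A$, which is the stated bound for $h(A)$.
\end{proof}

\end{document}
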